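\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\W}{{\cal W}}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\cal E}}
\newcommand{\da}{{\dot\alpha}}

\title{On equivalence of the nilpotent ${\cal N}=2$ vector multiplet actions
to Volkov-Akulov actions with a gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivalence of the Komargodski-Seiberg and Volkov-Akulov actions is
extended to the ${\cal N}=2$ vector multiplet with electric and magnetic
Fayet-Iliopoulos terms. For the constraint $\W^3=0$ the action is proved to
coincide, off shell and to all orders, with the ${\cal N}=2$ Volkov-Akulov
action coupled to a Maxwell field and completed by a definite Wess-Zumino term.
For $\W^2=0$ the same identity gives the $\kappa$-symmetric action of the
space-filling D3-brane. The field redefinitions are given explicitly, and the
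${\cal N}=1$ equivalence follows by truncation.
\end{abstract}

\section{Introduction}

The Nambu-Goldstone fermion of broken supersymmetry can be described by the
Volkov-Akulov (VA) determinant \cite{VA}, or by a chiral superfield with $X^2=0$
\cite{R,Cas}, as in the approach of Komargodski and Seiberg (KS) \cite{KS}.
Zheltukhin \cite{Zh} proposed an all-order field redefinition connecting the two
Lagrangians. Kuzenko and Tyler \cite{KT} showed that the factorization used
there is inconsistent, constructed a correct map, and classified the maps of
this type. The equivalence has since been extended to supergravity \cite{BHKMS}
and to any number of supersymmetries \cite{CDF}. In these models the
Nambu-Goldstone fermions are the only propagating fields of the constrained
superfield.

Dudas, Ferrara and Sagnotti \cite{DFS} found an ${\cal N}=2$ extension of the
KS model which also contains a photon (see also \cite{KTM}). It is the vector
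multiplet with the constraint $\W^3=0$. Its component Lagrangian is
non-polynomial in the field strength. With the auxiliary fields eliminated, it
was written out in \cite{DFS} up to four-fermion terms. To our knowledge its VA
form has not been found.

The stronger constraint $\W^2=0$ gives the supersymmetric Born-Infeld action
\cite{BG,RT}. For it a VA form with one fermion is known \cite{BKKS,CFT}, and its
connection with the D3-brane has been studied by superembedding methods
\cite{BPPST,DH}. Antoniadis, Jiang and Lacombe \cite{AJL} asked whether a
Fayet-Iliopoulos (FI) term in this VA form only changes the tension. They
verified this through dimension ten and for a class of operators of dimension
twelve.

Here we treat both constraints to all orders. Our main result is that a finite,
local and invertible redefinition takes the cubic model to the action
(\ref{total}). It consists of the VA determinant, a Maxwell term and a
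Wess-Zumino (WZ) term, and it is not equivalent to the minimal coupling of a
photon to the VA action. The KS-VA equivalence is the special case without the
gauge multiplet. For the quadratic constraint we obtain the D3-brane action with
unfixed $\kappa$-symmetry, and a positive answer to the question of \cite{AJL}.

We use two known ideas. One is the passage to nonlinear variables by a
field-dependent supertranslation \cite{IK}. The other is to write an action as
the integral of a closed superform \cite{GGKS,HRS}; for ${\cal N}=2$ superforms
see \cite{BS}. All the forms that we need are derived below.

\section{On a common structure of the superfield and the VA actions}

The superspace coordinates are $x^a,\theta^{\alpha i},\bar\theta^\da_i$ with
$i=1,2$. We write $x^{\alpha\da}=x^a\sigma_a^{\alpha\da}$, where
$\sigma_a=(1,\vec\sigma)$. With $\epsilon_{12}=\epsilon^{12}=1$ and signature
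$(-+++)$, the scalar product is
$x_ax'^a=-\frac12\epsilon_{\alpha\beta}\epsilon_{\da\dot\beta}
x^{\alpha\da}x'^{\beta\dot\beta}$.
There is a single grading: $d$, $dx$, $\theta$ and $\bar\theta$ are odd, while
$u=d\theta$ and $\bar u=d\bar\theta$ are even. Conjugation commutes with $d$ and
preserves the order of factors. Our $\theta,\bar\theta$ correspond to
$\sqrt2\theta$, $i\sqrt2\bar\theta$ of \cite{WB}. Fields take values in a
Grassmann algebra, and Lagrangians are compared up to total derivatives.

The invariant forms are
\begin{equation}\label{E}
E^{\alpha\da}=dx^{\alpha\da}+e^{\alpha\da},\qquad
e^{\alpha\da}=\theta^{\alpha i}\bar u^\da_i+u^{\alpha i}\bar\theta^\da_i,\qquad
dE^{\alpha\da}=2u^{\alpha i}\bar u^\da_i .
\end{equation}
We put $v=E^0E^1E^2E^3$ and $v_a=\partial v/\partial E^a$. A VA field is a
section $\theta=\lambda(x)$ of superspace, and restriction to it is denoted by a
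hat. On a section $E^a=dx^mE_m{}^a$ and $v=\det E\,d^4x$, where
\[
E_m{}^{\alpha\da}=\sigma_m^{\alpha\da}
+\partial_m\lambda^{\alpha i}\,\bar\lambda^\da_i
-\lambda^{\alpha i}\partial_m\bar\lambda^\da_i .
\]
The VA Lagrangian is proportional to $\det E$.

A chiral superfield $\Phi$ depends on
$y^{\alpha\da}=x^{\alpha\da}-\theta^{\alpha i}\bar\theta^\da_i$ and $\theta$.
Its covariant derivatives are generated by
\begin{equation}\label{gen}
\Phi[\zeta]:=e^{\zeta^{\alpha i}D_{\alpha i}}\Phi
=\Phi(y-2\zeta\bar\theta,\ \theta+\zeta),\qquad
D_{\alpha i}=\partial_{\alpha i}-\bar\theta^\da_i\partial_{\alpha\da}.
\end{equation}
Let $\Phi_4$ be the coefficient of
$\zeta^4:=\zeta^{11}\zeta^{21}\zeta^{12}\zeta^{22}$ in $\Phi[\zeta]$. For the
chiral superfield $\W$ we write
\begin{gather}
\W[\zeta]=\W+\zeta^{\alpha i}\chi_{\alpha i}+q(\zeta)+O(\zeta^3),\qquad
q=q_Y+q_F,\label{expW}\\
q_Y=Y_{ij}\zeta^{1i}\zeta^{2j},\qquad
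q_F=F_{\alpha\beta}\zeta^{\alpha1}\zeta^{\beta2},\nonumber
\end{gather}
with symmetric $Y_{ij}$ and $F_{\alpha\beta}$. A symmetric $M_{ij}$ is identified
with a triplet by $M_{ij}\epsilon^{jk}=i(\vec M\cdot\vec\tau)_i{}^k$, where
$\vec\tau$ are the Pauli matrices. Thus $M_{11}=M_2+iM_1$, $M_{22}=M_2-iM_1$ and
$M_{12}=-iM_3$. Multiplying out, one finds
\begin{equation}\label{qq}
q_Mq_N=2\vec M\cdot\vec N\,\zeta^4,\quad q_Mq_F=0,\quad
q^2=2Q\zeta^4,\quad Q:=\vec Y^2-\det F_{\alpha\beta}.
\end{equation}
So $Q$ is the Pfaffian of $q$, and the matrix $D_{\alpha i}\chi_{\beta j}$ is
invertible exactly when $Q$ is.

The vector multiplet \cite{GSW} with a constant magnetic FI triplet $\vec\mu$
\cite{APT} is defined by
\[
\vec Y=\vec R+i\vec\mu,\qquad \vec R\ \hbox{and}\ \vec\mu\ \hbox{real}.
\]
It is the ordinary multiplet shifted by $iq_\mu(\theta)$. We use the standard
fact that $\W$ is determined by the following unconstrained fields: the values
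$\phi,\chi,\vec R$ of $\W,\chi,\vec R$ at $\theta=0$, and a gauge field $A$ whose
strength is given by $F_{\alpha\beta}$ at $\theta=0$. The action is
\begin{equation}\label{S}
S=\int d^4x\,\Big[\tfrac14{\rm Re}\big(z\,(\W^2)_4\big)
+\vec\xi\cdot\vec R\,\Big]_{\theta=0},\qquad z=z_1+iz_2,\quad z_1>0,
\end{equation}
where $\vec\xi$ is the real electric FI triplet. Higher powers of $\W$ in the
prepotential vanish by either constraint.

Like the VA action, both terms of (\ref{S}) are integrals of four-forms over a
section, in this case $\theta=0$. We construct these forms and then move the
section. Two elementary facts are needed.

The first is the homotopy formula. Let $\iota$ be the odd derivation with
$\iota u=\theta$, $\iota\bar u=\bar\theta$, which annihilates $dx$ and
functions. Note that $\iota E^a=0$. Let $\omega_t$ be the form $\omega$ with
$\theta,\bar\theta,u,\bar u$ multiplied by $t$. Then
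\begin{equation}\label{hom}
\omega-\omega_0=dI\omega+Id\omega,\qquad
I\omega=\int_0^1\frac{dt}{t}\,(\iota\omega)_t .
\end{equation}
Hence a closed four-form gives the same action on every section.

The second is a vanishing criterion: {\it a closed form is zero if each of its
terms contains at least one $E$ and at most one of $u,\bar u$.} Indeed, by
(\ref{E}) its part $\omega'$ of lowest degree in $E$ satisfies
$u^{\alpha i}\bar u^\da_i\ell_{\alpha\da}=0$, where
$\ell_{\alpha\da}=\partial\omega'/\partial E^{\alpha\da}$. Separating the degrees
in $u$ and $\bar u$, we may assume that $\ell$ is independent of one of them,
say $\bar u$. Then $u^{\alpha i}\ell_{\alpha\da}=0$, so $(\det u)\ell=0$ and
$\ell=0$. This gives $\omega'=0$.

Now allow division by the closed even form $\Delta=\det\bar u$, which is not a
zero divisor. Define odd quantities $\vartheta^{\alpha i}$ by
\begin{equation}\label{vt}
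E^{\alpha\da}=-2\vartheta^{\alpha i}\bar u^\da_i,\qquad\hbox{so that}\qquad
d\vartheta=-u,\qquad \Delta^2\vartheta^4=\tfrac i4\,v .
\end{equation}
The last relation follows from
$E^{1\dot1}E^{2\dot1}E^{1\dot2}E^{2\dot2}=4iv$. For fixed $\alpha$, both
$\vartheta^{\alpha i}$ and $\vartheta^{\alpha1}\vartheta^{\alpha2}$ have the
denominator $\Delta$. Therefore $\Delta^2$ times any monomial in $\vartheta$ is
an ordinary form, polynomial in $\bar u$. Since $dy=E-2u\bar\theta$, we have
$d(y-2\vartheta\bar\theta)=0$ and $d(\theta+\vartheta)=0$. By (\ref{gen}),
\begin{equation}\label{closed}
d\,\Phi[\vartheta]=0
\end{equation}
for every chiral $\Phi$. In particular
\begin{equation}\label{J}
J(\Phi)=-4i\Delta^2\Phi[\vartheta]=\Phi_4\,v+\dots
\end{equation}
is an ordinary closed four-form. Each omitted term contains $\bar u$ and a lower
coefficient of $\Phi[\zeta]$.

For the gauge field and the FI term we introduce the real triplets
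\[
\vec\jmath^{\;\alpha\da}=u^{\alpha i}\vec\tau_i{}^k\bar u^\da_k,\qquad
\vec h=\vec\jmath_aE^a,\qquad \vec n=\vec\jmath^{\;a}v_a ,
\]
and put $B(M)=\Delta\,q_M(\vartheta)$. For constant $M$ and $N$,
\begin{gather}
dB(M)=i\vec M\cdot\vec h,\qquad
B(M)B(N)=\tfrac i2\,\vec M\cdot\vec N\,v,\label{B1}\\
B(M)\,dB(N)-B(N)\,dB(M)=(\vec M\times\vec N)\cdot\vec n .\label{B2}
\end{gather}
The second relation in (\ref{B1}) follows from (\ref{qq}) and (\ref{vt}). The
other two are $SU(2)$ covariant and linear in a single triplet, $\vec M$ or
$\vec M\times\vec N$, so one nonzero example proves each. Let $M_{11}=N_{22}=1$
be the only nonzero entries. Both sides of the first relation then equal
$-\Delta\epsilon_{\alpha\beta}u^{\alpha1}\vartheta^{\beta1}$. The left side of
(\ref{B2}) is
\[
\Big(u^{\alpha1}\frac{\partial}{\partial\vartheta^{\alpha1}}
-u^{\alpha2}\frac{\partial}{\partial\vartheta^{\alpha2}}\Big)\frac i4\,v
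=-\frac i2\,n_3,
\]
in agreement with $\vec M\times\vec N=(0,0,-i/2)$. From (\ref{B1}) and
(\ref{B2}) we get $d\vec h=0$ and
\begin{gather}
B(M)\,\vec N\cdot\vec h=\tfrac14\,\vec M\cdot\vec N\,dv
-\tfrac i2\,(\vec M\times\vec N)\cdot\vec n,\label{B3}\\
(\vec M\times\vec N)\cdot d\vec n
=-2(\vec M\cdot\vec h)(\vec N\cdot\vec h).\label{B4}
\end{gather}
Equation (\ref{B3}) is algebraic in $M$, so it also holds for $M=Y$.

Let $O(E^k)$ denote terms of degree at least $k$ in $E$. By (\ref{expW}),
\[
\Delta\,\W[\vartheta]=\F^++B(Y)+O(E^3),\qquad
\F^+=\Delta(\W+\vartheta^{\alpha i}\chi_{\alpha i})
+\tfrac14F_{\alpha\beta}E^{\alpha\dot1}E^{\beta\dot2},
\]
and $\F^+$ is an ordinary two-form. Equations (\ref{closed}) and (\ref{B1}) give
$d\F^+=-i\vec Y\cdot\vec h+O(E^2)$. For $\F=\F^++\overline{\F^+}$, the closed
three-form $d\F-2\vec\mu\cdot\vec h$ is thus $O(E^2)$. It vanishes by the
criterion:
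\begin{equation}\label{dF}
d\F=2\vec\mu\cdot\vec h .
\end{equation}
We normalize the gauge field by $\F_0=dA$. Then (\ref{hom}) gives
\begin{equation}\label{pot}
\F=d\A+(\vec\mu\cdot\vec e_a)E^a_{1/2},\qquad \A=A+I\F ,
\end{equation}
where
\[
E^a_r=dx^a+re^a,\qquad
\vec e^{\;\alpha\da}=\iota\vec\jmath^{\;\alpha\da}
=\theta^{\alpha i}\vec\tau_i{}^k\bar u^\da_k
+u^{\alpha i}\vec\tau_i{}^k\bar\theta^\da_k .
\]

Next consider the ordinary four-forms
\[
K^+=-i\Delta\,\W[\vartheta]\,B(\xi),\qquad
K=K^++\overline{K^+}-\tfrac12\,\vec\xi\cdot\vec R\,v .
\]
By (\ref{qq}) and (\ref{B1}), $K=\frac12\vec\xi\cdot\vec R\,v+\dots$, where each
omitted term contains $u$ or $\bar u$ and one of $\W,\chi,\bar\W,\bar\chi$. By
(\ref{closed}), $dK^+=(\F^++B(Y))\,\vec\xi\cdot\vec h+O(E^4)$. We substitute
(\ref{B3}) and add the conjugate. The terms with $dv$ cancel in $dK$, and we
obtain
\begin{equation}\label{Om}
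dK=\Omega:=\F\,\vec\xi\cdot\vec h+(\vec\mu\times\vec\xi)\cdot\vec n
\end{equation}
up to $O(E^4)$. But $d\Omega=0$ by (\ref{dF}) and (\ref{B4}), so the criterion
shows that (\ref{Om}) is exact.

Since $\F=d\A+2\vec\mu\cdot I\vec h$, another potential of $\Omega$ is
\[
C=d\A\,\vec\xi\cdot I\vec h
+I\big[2(\vec\mu\cdot I\vec h)(\vec\xi\cdot\vec h)
+(\vec\mu\times\vec\xi)\cdot\vec n\big].
\]
It satisfies $C_0=0$, and with $r=t^2$ it takes the explicit form
\begin{multline}\label{C}
2C=d\A\,(\vec\xi\cdot\vec e_a)E^a_{1/2}\\
+\int_0^1dr\,\Big[r\,(\vec\mu\cdot\vec e_a)E^a_{r/2}\,
(\vec\xi\cdot\vec e_b)E^b_r
+(\vec\mu\times\vec\xi)\cdot\vec e^{\;a}\,v_a(E_r)\Big].
\end{multline}
This is the WZ term. The four-form
$\frac14{\rm Re}\big(zJ(\W^2)\big)+2K-2C$ is closed, and its integral over
$\theta=0$ is (\ref{S}). We may therefore compute $S$ on any other section.

\section{Exact equivalence for the cubic constraint}

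Suppose first that there is a section on which
\begin{equation}\label{zero}
\hat\W=0,\qquad\hat\chi_{\alpha i}=0 .
\end{equation}
On it $\W^2[\zeta]=2\hat Q\zeta^4$, so that $J(\W^2)=2\hat Qv$ and
$2K=\vec\xi\cdot\hat{\vec R}\,v$. Only the terms with $F_{\alpha\beta}$ and its
conjugate survive in $\F$. Thus $\hat F_{\alpha\beta}$ is determined by
$\lambda$ and $\A$ through (\ref{pot}). Write
\[
\F=\tfrac12\F_{ab}E^aE^b,\qquad s=\tfrac14\F_{ab}\F^{ab},\qquad \F\F=2p\,v .
\]
Then $\det\hat F_{\alpha\beta}=2(s+ip)$. By Lorentz covariance it is enough to
check this when $\hat F_{12}=\hat F_{21}=\gamma$ are the only nonzero entries, in
which case $\F_{03}=-{\rm Re}\,\gamma$ and $\F_{12}={\rm Im}\,\gamma$. Hence
\begin{gather}
S=\int d^4x\,\det E\,\Big[\tfrac12{\rm Re}(z\hat Q)
+\vec\xi\cdot\hat{\vec R}\,\Big]-2\int C,\label{master}\\
\hat Q=(\hat{\vec R}+i\vec\mu)^2-2(s+ip).\nonumber
\end{gather}

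We now show that the cubic constraint is precisely the condition for such a
section to exist. As in \cite{DFS}, we work in the domain where $Q$ is
invertible. Let $\W^3=0$. Then $\phi$ is nilpotent. At each $x$, the equations
$\chi(x,\lambda,\bar\lambda)=0$ and their conjugates are polynomial in
$\lambda,\bar\lambda$. Their Jacobian matrix at $\lambda=0$ is invertible,
because $D\chi$ is invertible and $\bar D\chi\propto\partial\phi$ is nilpotent.
So they have a unique odd solution $\lambda(x)$, found by iteration. On this
section
\[
(\W^3)_4=3\hat\W\,(2\hat Q+\hat\W\,\hat\W_4).
\]
The bracket is invertible, so $\hat\W=0$.

Conversely, (\ref{zero}) gives $\W^3[\zeta]=O(\zeta^6)=0$ on the section. By
(\ref{gen}), the restriction of $\Phi[\zeta]$ is $\Phi$ itself in the coordinates
\begin{equation}\label{coord}
y=x-\lambda\bar\lambda-2\zeta\bar\lambda,\qquad \theta=\lambda+\zeta .
\end{equation}
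This substitution differs from the identity by nilpotent terms and is
invertible. Therefore $\W^3=0$ everywhere.

It remains to show that $\lambda,\A,\hat{\vec R}$ are independent variables. For
any fixed $\lambda$, restriction to the section and (\ref{pot}) define a map
\[
Z=(\phi,\chi,\vec R,A)\ \longmapsto\
(\hat\W,\hat\chi,\hat{\vec R},\A)=(1+N_\lambda)Z .
\]
We regard $\vec\mu$ as one more component, which is left unchanged. Then
$N_\lambda$ is a linear differential operator, every term of which contains
$\lambda$ or $\bar\lambda$. It involves $A$ only through $dA$.

All our formulae are homogeneous with respect to the following weights: $1$ for
$\partial_m$, $0$ for $\vec R$ and the parameters, $-\frac12$ for the fermions,
and $-1$ for $\phi$ and $A_m$. At fixed weight, a term with $k$ fermions thus
carries at most $k/2+{\rm const}$ derivatives. At most eight of the $\lambda$'s
and $\bar\lambda$'s can be undifferentiated, so $k$ is bounded. Consequently
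$N_\lambda$ is nilpotent, and all the iterations in the number of fermions used
below terminate. The general solution of (\ref{zero}) is the finite sum
\begin{equation}\label{redef}
(\phi,\chi,\vec R,A)=\sum_{k\ge0}(-N_\lambda)^k\,(0,0,\hat{\vec R},\A),
\end{equation}
with arbitrary $\lambda,\hat{\vec R},\A$. It is polynomial in these fields and
their derivatives, and begins with
\begin{gather}
\phi=\hat q(\lambda)+O(\lambda^4),\qquad
\chi_{\alpha i}=-\frac{\partial\hat q(\zeta)}{\partial\zeta^{\alpha i}}
\Big|_{\zeta=\lambda}+O(\lambda^3),\nonumber\\
\vec R=\hat{\vec R}+O(\lambda^2),\qquad A=\A+O(\lambda^2).\label{lead}
\end{gather}
Since $Q$ is invertible, iteration expresses $\lambda,\hat{\vec R},\A$ locally
through $\chi,\vec R,A$. The only denominators are powers of $Q$ and $\bar Q$.
The difference $\A-A$ is gauge invariant. The section (\ref{zero}) is defined
covariantly, so $\lambda$ transforms as the VA fermion.

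Thus, completing the square in (\ref{master}), we arrive at the main result.
{\it Where $Q$ is invertible, (\ref{redef}) is a local invertible change of
variables which takes the action (\ref{S}) with $\W^3=0$ to}
\begin{equation}\label{total}
S=\int d^4x\,\det E\,\Big[-V-\frac{z_1}4\F_{ab}\F^{ab}
+\frac{z_1}2\,\vec a^{\,2}\Big]+\frac{z_2}2\int\F\F-2\int C .
\end{equation}
{\it Here $\F$ and $C$ are given by (\ref{pot}) and (\ref{C}) at
$\theta=\lambda(x)$, and}
\[
\vec a=\hat{\vec R}-\vec R_0,\qquad
\vec R_0=\frac{z_2\vec\mu-\vec\xi}{z_1},\qquad
V=\frac{z_1}2(\vec R_0^{\,2}+\vec\mu^{\,2}).
\]

No field equation has been used. The new action is quadratic in the gauge field,
and its auxiliary equation is $\vec a=0$. The fermion kinetic term is
$-[Ve^a+(\vec\mu\times\vec\xi)\cdot\vec e^{\;a}]\,v_a(dx)$. Its eigenvalues
$V_\pm=V\pm|\vec\mu\times\vec\xi|$ reproduce the two breaking scales of
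\cite{DFS}. Moreover $V_+V_-=\frac14z_1^2|Q|^2$ in the vacuum. So our domain
contains the vacuum whenever both supersymmetries are broken.

The Lagrangians compared in \cite{Zh,KT} contain no auxiliary fields. Eliminating
$\vec R$ at fixed $\chi,A$ is not the same operation as putting $\vec a=0$, so one
more step is needed. Let $\psi=(\lambda,\bar\lambda,\A)$ and write
\begin{equation}\label{split}
S=S_0[\psi]+\tfrac12\int d^4x\,\rho\,a^2,\qquad \E=\frac{\delta S_0}{\delta\psi},
\end{equation}
where $\rho$ is an invertible local function of $\psi$. We now also use
$O(\lambda^k)$ for differential operators whose coefficients contain at least
$k$ fermions, and a dagger for the graded formal transpose. By (\ref{lead}), at
fixed $\chi,A$ we have $\partial\psi/\partial R=O(\lambda)$, while
$\partial a/\partial R$ is an invertible matrix plus $O(\lambda^2)$. The equation
for $R$ reads
\[
\Big(\frac{\partial a}{\partial R}\Big)^{\!\dagger}\rho\,a
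+\Big(\frac{\partial\psi}{\partial R}\Big)^{\!\dagger}
\Big(\E+\frac12\frac{\delta}{\delta\psi}\int\rho\,a^2\Big)=0 .
\]
Iteration gives its unique solution in the form $a=U\E$ with $U=O(\lambda)$. On
this solution $\psi$ and $(\chi,A)$ are still related by a local invertible map,
again by (\ref{lead}). The reduced action is the member $t=1$ of the family
\[
S_t=S_0+t\int\E\,M\E,\qquad M=\tfrac12U^\dagger\rho\,U=O(\lambda^2).
\]
Every term in the variation of the integral retains a factor $\E$ and at least
one fermion. Hence $\delta S_t/\delta\psi=(1+tL)\E$ with $L=O(\lambda)$, and
$1+tL$ is inverted by a finite geometric series. It follows that
\[
\frac{\partial S_t}{\partial t}=\int\frac{\delta S_t}{\delta\psi}\,\Xi_t,\qquad
\Xi_t=(1+tL^\dagger)^{-1}M\E .
\]
The vector component of $\Xi_t$ is $O(\lambda^2)$. Its spinor components are
odd, hence $O(\lambda^3)$. So the flow $d\psi/dt=-\Xi_t$ is integrated by finitely
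many iterations and is local and invertible. Along it $S_t[\psi(t)]$ is
constant. {\it The Lagrangian of \cite{DFS} with its auxiliary fields eliminated
is therefore equivalent to (\ref{total}) with $\vec a=0$.}

To recover the KS model, take $\vec\mu=0$, $z=2$, $\vec\xi=(0,2f,0)$ and $A=0$, and
let $\W$ be even in $\theta^{\alpha2}$. Then
$\W=X+\theta^{12}\theta^{22}\,\overline{Y_{11}}$, where $X$ is an ${\cal N}=1$
chiral superfield with auxiliary component $Y_{11}$. The constraint becomes
$X^2=0$, and (\ref{S}) becomes the KS action \cite{DFS}. Uniqueness of the section
gives $\lambda^{\alpha2}=0$. Both $\F$ and $R_3$ are odd under
$\theta^{\alpha2}\to-\theta^{\alpha2}$, so $\A$, $\hat R_3$ and $C$ vanish.
Dropping the index $i=1$, we find from (\ref{total}) and (\ref{coord})
\begin{gather*}
S_{KS}=\int d^4x\,\det E\,\big(|\hat Y_{11}+f|^2-f^2\big),\\
X(x+\lambda\bar\lambda-2\theta\bar\lambda,\ \theta)
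=\hat Y_{11}\,(\theta^1-\lambda^1)(\theta^2-\lambda^2).
\end{gather*}
The first line is the known off-shell identity \cite{CDF}. Together with the
preceding paragraph, it gives the equivalence of the purely fermionic KS and VA
Lagrangians.

In the full model the WZ couplings cannot be removed. In the original variables
the only interaction is $\bar\phi\Box\phi$ with composite $\phi$ \cite{DFS}, so
there are no cubic vertices. To lowest order
$\phi=Y_{ij}\lambda^{1i}\lambda^{2j}$, with the vacuum value of $Y_{ij}$. This
vanishes for $\lambda^{\alpha i}=c^i\lambda^\alpha$ if $c$ is a null vector of
$Y_{ij}$. The tree amplitude of four fermions of that flavour is therefore zero.
The minimal model, namely (\ref{total}) with $\F=d\A$ and without $C$, has no
cubic vertices either. But there the amplitude for every single flavour is the
nonzero ${\cal N}=1$ VA amplitude. Local redefinitions preserve tree amplitudes,
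so the two models are inequivalent.

\section{Exact equivalence for the quadratic constraint}

Let now $\W^2=0$ and $\vec\mu=(m,0,0)$ with $m>0$. Only the FI term remains in
(\ref{S}). On the branch $R_2>0$ this is the Bagger-Galperin model \cite{BG,RT},
with independent fields $\chi_{\alpha2},A,R_3$. Here $\xi_2=-m/g^2$ fixes the
gauge coupling, $\xi_1$ the theta angle, and $\xi_3$ is the ${\cal N}=1$ FI
parameter. The component $Y_{22}=R_2+m-iR_1$ is invertible.

Choose $\lambda^{\alpha1}(x)$ arbitrarily. Since
$D_{\alpha2}\chi_{\beta2}\propto\epsilon_{\alpha\beta}Y_{22}$, the equations
$\hat\chi_{\alpha2}=0$ determine $\lambda^{\alpha2}$ uniquely, as before. On this
section write
\[
\W[\zeta]=w+\zeta^{\alpha2}w_\alpha+\zeta^{12}\zeta^{22}w',
\]
where the coefficients depend on $\zeta^{\alpha1}$. The $w_\alpha$ vanish at
$\zeta=0$, and $w'$ is invertible. The constraint gives
$w=w_1w_2/w'=O(\zeta^2)$. Thus all of (\ref{zero}) holds, and what remains of
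the constraint is $\hat Q=0$. Conversely, for any $\lambda,\A,\hat{\vec R}$ with
$\hat Q=0$, formula (\ref{redef}) gives a superfield with $\W^2=0$, by
(\ref{coord}). On the branch $R_2>0$, the pairs $(\W,\lambda^{\alpha1})$ are
therefore in local one-to-one correspondence with such triples.

The equation $\hat Q=0$ is algebraic:
\[
\hat R_1=\frac pm,\qquad
\hat R_2^2+\hat R_3^2=m^2+2s-\frac{p^2}{m^2}=m^2\Lambda^2,\qquad
\Lambda=\sqrt{-\det(\eta_{ab}+\F_{ab}/m)} .
\]
Let $\beta$ be the angle between $(\hat R_2,\hat R_3)$ and $-(\xi_2,\xi_3)$. The
form $C$ is linear in $\vec\xi$, and for $\vec\xi=\vec\mu$ formula (\ref{C}) gives
$4C=\F\F-d\A\,d\A$. So $\xi_1$ contributes to (\ref{master}) only the total
derivative $(\xi_1/2m)\,d\A\,d\A$, and we put $\xi_1=0$. {\it For every choice of
$\lambda^{\alpha1}$, the Bagger-Galperin action with the FI term then equals}
\begin{equation}\label{D3}
S=-T\int d^4x\,\det E\;\Lambda\cos\beta-2\int C,\qquad
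T=|\vec\mu\times\vec\xi| .
\end{equation}

The angle $\beta$ is the auxiliary field. At $\beta=0$ this is the Green-Schwarz
action \cite{CGNW,APS} of the space-filling D3-brane \cite{BPPST}, with Bianchi
identity (\ref{dF}) and WZ five-form (\ref{Om}). The left side of (\ref{D3})
depends only on $\W$. Changing $\lambda^{\alpha1}(x)$ at fixed $\W$ is thus a
local fermionic symmetry, which can remove half of the fermions. This is the
$\kappa$-symmetry.

In the gauge $\lambda^{\alpha1}=0$ we have $\vec e^{\;a}=(0,0,-e^a)$ and
$\F=d\A$. Also $\int_0^1dr\,e^av_a(E_r)=v-d^4x$. At $\beta=0$, and up to a
constant, the action becomes
\begin{equation}\label{gf}
S=-\int d^4x\,\det E\,\big(m|\xi_2|+T\Lambda\big)+\xi_3\int d\A\,e_adx^a .
\end{equation}
This reproduces the action of \cite{BKKS,CFT}, and with $\xi_3\neq0$ it is
Eq.~(2.4) of \cite{AJL}.

As noted in \cite{DFS}, an $SU(2)$ rotation about $\vec\mu$ takes $\vec\xi$ to
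$(0,-T/m,0)$. We can now realize this rotation on the gauge-fixed nonlinear
variables. One builds $\W$ by (\ref{redef}), rotates it, and restricts it to the
new section with $\lambda^{\alpha1}=0$. Near the vacuum $\beta=0$ one has $R_2>0$
in both frames, so the resulting map of $(\lambda^{\alpha2},\A,\beta)$ is local and
invertible. It changes $\A$ and $\beta$ only by $O(\lambda^2)$. The action
(\ref{D3}) has the form (\ref{split}) with $a=2\sin(\beta/2)$ and
$\rho=T\Lambda\det E$. The elimination argument of Section~3 therefore applies,
with the unrotated variables in place of $\chi,A,R$. {\it Hence (\ref{gf}) is
equivalent, to all orders, to the same action with $\xi_3=0$ and tension
$T=m\sqrt{\xi_2^2+\xi_3^2}$.}

\section{Conclusion}

The ${\cal N}=2$ vector multiplet with $\W^3=0$ has been brought to the VA form
(\ref{total}) by the finite redefinition (\ref{redef}). The equivalence holds off
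shell and persists when the auxiliary fields are eliminated. It contains the
KS-VA equivalence, and it shows that the denominators in the Lagrangian of
\cite{DFS} come only from the choice of variables. For $\W^2=0$ the section on
which the superfield vanishes is no longer unique, and its freedom is the
$\kappa$-symmetry of the D3-brane. These statements are classical and concern
rigid supersymmetry. We have not treated the supergravity models of \cite{KTM}.

\end{document}
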